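\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TxI}{\mathbb{T}^2\times I}
\newcommand{\cut}{\backslash\!\backslash}

\begin{document}

\title{On certifying cusped non-hyperbolicity by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Haraway and Hoffman's theorem that hyperbolicity of cusped 3-manifolds is in coNP, provided that {\sc $S^3$ recognition} is.
Besides this hypothesis, the only certificate we import is Lackenby's certificate of incompressible boundary.
Doubling along the boundary turns disks into spheres and annuli into tori, and a branched double cover shows that a torus is not boundary parallel.
The argument makes no appeal to the Thurston norm, solid torus recognition, Seifert fiberings or 0-efficient triangulations.
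\end{abstract}

\section*{Declarations and Acknowledgements}
Theorems \ref{thm:main} and \ref{thm:irr} are due to Haraway and Hoffman \cite{HH}. The contribution of this paper is a simpler proof. Section \ref{sec:lit} identifies the ideas taken from their work and from that of others.

\section{Introduction}

\subsection{The main results}

Call a compact, connected, orientable 3-manifold \emph{cusped} if its boundary is a nonempty union of tori, and \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume.
The problem {\sc hyperbolicity} asks whether a given triangulated manifold is hyperbolic.
Our subject is how to certify that the answer is no.

\begin{theorem}\label{thm:main}
If {\sc $S^3$ recognition} is in coNP, then so is {\sc hyperbolicity} of cusped 3-manifolds.
\end{theorem}

The hypothesis is needed only for separating spheres, so the same proof gives an unconditional statement.

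\begin{theorem}\label{thm:irr}
Restricted to irreducible cusped 3-manifolds, {\sc hyperbolicity} is in coNP.
\end{theorem}

The starting point is hyperbolization for Haken manifolds.

\begin{theorem}[Thurston {\cite[Thm.~2.3]{Thurston}}]\label{thm:thurston}
A cusped 3-manifold is hyperbolic if and only if it is irreducible and $\partial$-irreducible and contains no essential annulus or torus.
\end{theorem}

Let $DM$ be the double of $M$ along its boundary.
Our certificate exhibits one of three things: an essential sphere in $DM$, an annulus in $M$ whose double is incompressible in $DM$, or an incompressible torus in $M$ that does not cut off $\TxI$.
In each case we cut along a single sphere or torus.
In the last two cases, all that then needs certifying is that certain manifolds have incompressible boundary.

After reviewing the literature, we state the results we rely on in Section \ref{sec:background} and build the certificates in Section \ref{sec:cert}.
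The procedure for cutting is in the appendix.

\subsection{Review of related work}\label{sec:lit}

Hass, Lagarias and Pippenger \cite{HLP} introduced normal surfaces as NP certificates.
Baldwin and Sivek \cite{BS19} certified non-hyperbolicity of knots, assuming the Generalized Riemann Hypothesis (GRH), by cutting along a normal surface and examining the pieces.
Haraway and Hoffman \cite{HH} carried out this plan for all cusped manifolds. We keep the plan, as well as their certificate for spheres.

Their proof runs through the seven surfaces of nonnegative Euler characteristic.
For disks and annuli it uses Ivanov's solid torus certificate \cite{Ivanov}, and for annuli also 0-efficient triangulations and an analysis of Seifert fiberings.
We replace the disk, annulus and M\"obius band cases by two classical facts about doubles, Lemmas \ref{lem:double} and \ref{lem:annulus}.
Lackenby uses the first of these in \cite{Lac21}.

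To show that a manifold is not $\TxI$, Haraway and Hoffman use Lackenby's certificate for the Thurston norm.
An earlier test of Haraway \cite{Haraway}, suggested by Hoffman, uses Dehn fillings and the work of Berge and Gabai on knots in solid tori.
We also use a Dehn filling, but we make it in a double cover. Then only the equivariant loop theorem for involutions is required, and this is our one input of a kind not used in \cite{HH}.
Applying that theorem to branched covers is a classical device \cite{KT,GL}.
Our Lemma \ref{lem:two} is the genus one case of the last step in the characterization of products in \cite{HH}.

The method of cutting along a normal surface, by applying the algorithm of Agol, Hass and Thurston \cite{AHT} to the regions between parallel disks, is Lackenby's \cite[\S9]{Lac21}.
Versions appear in \cite{BS19,HH}.
We need it only for closed surfaces, and we derive that case directly from \cite{AHT}.

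\section{Background}\label{sec:background}

We work in the PL category.
A triangulation is a finite set of tetrahedra with face pairings.
A bounded number of barycentric subdivisions makes a triangulation and its double simplicial, and we assume this has been done to every input.
A normal surface is specified by its coordinates, written in binary.
Its \emph{weight} is the number of points in which it meets the 1-skeleton, and this bounds every coordinate.
We write $W\cut S$ for the result of cutting $W$ along $S$.

A sphere is \emph{essential} if it bounds no ball.
An annulus is essential if it is incompressible and $\partial$-incompressible.
A torus is essential if it is incompressible and not boundary parallel.
A manifold is \emph{$\partial$-irreducible} if its boundary is incompressible.

\begin{theorem}[\cite{Matveev,JT,HLP}]\label{thm:small}
There is a constant $c$ such that the following holds for every compact, connected, orientable 3-manifold $W$ triangulated with $t$ tetrahedra.
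\begin{enumerate}
\item[(a)] If $W$ is closed and reducible, then it contains an essential normal sphere of weight at most $2^{ct}$.
\item[(b)] If $W$ is irreducible and $\partial$-irreducible and contains an essential annulus or torus, then it contains an essential normal annulus or torus of weight at most $2^{ct}$.
\end{enumerate}
\end{theorem}

Such surfaces occur among the fundamental surfaces and twice the fundamental surfaces; see \cite[Thm.~4.1.12, Lemmas 6.4.7 and 6.4.8]{Matveev}, and also \cite[Thm.~5.2, Cor.~6.8]{JT}.
The bound is then \cite[Lemma 6.1]{HLP}.

A \emph{pairing} on $\{1,\dots,N\}$ is a bijection between two subintervals that preserves or reverses order.
The \emph{orbits} of a set of pairings are the classes of the equivalence relation they generate.

\begin{theorem}[Agol, Hass, Thurston {\cite[Thm.~16, Cor.~17]{AHT}}]\label{thm:aht}
\leavevmode
\begin{enumerate}
\item[(a)] Given $k$ pairings on $\{1,\dots,N\}$ and a partition of this set into $m$ intervals, one can list the orbits, with the number of points of each orbit in each interval, in time polynomial in $k$, $m$, $\log N$ and the number of orbits.
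\item[(b)] Given a normal surface of weight $w$ in a triangulation with $t$ tetrahedra, one can decide whether it is connected, and if so find its homeomorphism type, in time polynomial in $t$ and $\log w$.
\end{enumerate}
\end{theorem}

The next proposition is deduced from part (a) in the appendix.

\begin{proposition}\label{prp:cut}
Let $W$ be a compact, connected, orientable 3-manifold triangulated with $t$ tetrahedra, and let $S$ be a normal sphere or torus of weight $w$.
A triangulation of $W\cut S$ can be computed in time polynomial in $t$ and $\log w$.
\end{proposition}

The last two results we need concern compressing disks.

\begin{theorem}[Lackenby {\cite[Thm.~1.7]{Lac21}}]\label{thm:lac}
The problem of deciding whether a triangulated compact orientable 3-manifold has incompressible boundary is in NP.
\end{theorem}

\begin{theorem}[Equivariant loop theorem \cite{KT,MY}]\label{thm:loop}
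Let $\iota$ be an orientation-preserving involution of a compact orientable 3-manifold $Y$.
If $\partial Y$ is compressible, then it has a compressing disk $E$ such that $\iota(E)=E$ or $\iota(E)\cap E=\emptyset$.
\end{theorem}

\section{Certificates}\label{sec:cert}

Throughout, $M$ is a cusped 3-manifold and $DM=M\cup M'$, where $M'$ is the mirror image of $M$.

\subsection{Essential spheres and disks}

\begin{lemma}\label{lem:double}
$DM$ is irreducible if and only if $M$ is irreducible and $\partial$-irreducible.
\end{lemma}

\begin{proof}
Suppose $M$ is irreducible and $\partial$-irreducible.
Isotope a given sphere in $DM$ to meet $\partial M$ in as few circles as possible.
An innermost circle would cut off a disk in one half. This disk would cobound a ball with a disk in $\partial M$, and an isotopy across the ball would remove the circle.
So the sphere lies in one half, where it bounds a ball.

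Now suppose $DM$ is irreducible.
An essential curve on a torus is nonseparating, so a compressing disk for $\partial M$ would double to a nonseparating sphere.
Hence $M$ is $\partial$-irreducible.
A sphere $S\subset M$ bounds a ball in $DM$, which either lies in $M$ or contains $M'$.
In the second case, by Alexander's theorem, the mirror image of $S$ bounds a ball in the interior of the first ball.
The smaller ball misses $S$, so it does not contain $M$, and it therefore lies in $M'$.
Its reflection is a ball in $M$ bounded by $S$.
\end{proof}

\begin{proposition}\label{prp:sphere}
If {\sc $S^3$ recognition} is in coNP, then reducibility of closed, connected, orientable 3-manifolds is in NP.
\end{proposition}

\begin{proof}
The certificate contains an essential normal sphere $S$ from Theorem \ref{thm:small}(a).
The verifier checks that $S$ is a sphere by Theorem \ref{thm:aht}(b), and cuts along it by Proposition \ref{prp:cut}.
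If the result is connected, then $S$ is essential.
Otherwise the verifier cones off the boundary of each of the two components.
Then $S$ is essential exactly when neither closed manifold is $S^3$, and the hypothesis supplies certificates of this.
\end{proof}

\subsection{Essential annuli}

A properly embedded annulus $A\subset M$ doubles to a torus $DA\subset DM$.
If $A$ is normal, then $DA$ is normal, with the coordinates of $A$ in each half.

\begin{lemma}\label{lem:annulus}
Suppose $M$ is $\partial$-irreducible. Then $A$ is essential in $M$ if and only if $DA$ is incompressible in $DM$.
\end{lemma}

\begin{proof}
A compressing disk for $A$ compresses $DA$, and so does the double of a $\partial$-compressing disk.

Conversely, suppose $A$ is essential. Then both curves of $\partial A$ are essential in $\partial M$.
Suppose $DA$ has a compressing disk $E$.
Choose $E$ transverse to $\partial M$ so as to minimize first $|\partial E\cap\partial A|$, and then the number of circles in $E\cap\partial M$.

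If there is such a circle, one that is innermost in $E$ bounds a disk $E'\subset\partial M$, by $\partial$-irreducibility.
The disk $E'$ misses the essential curves $\partial A$, so it also misses the arcs of $E\cap \partial M$.
Surgery on $E$ along an innermost circle in $E'$ then contradicts minimality.

So $E\cap\partial M$ consists of arcs.
If there are none, $E$ compresses $A$ or its mirror image.
Otherwise an outermost arc cuts off a disk in one half, which meets $A$ or its mirror image in an arc of $\partial E$.
That arc is essential in the annulus, since $|\partial E\cap\partial A|$ is minimal, so the disk is a $\partial$-compressing disk.
Either way $A$ is inessential, a contradiction.
\end{proof}

\subsection{Boundary parallel tori}

This subsection proves the following.

\begin{proposition}\label{prp:product}
There is a polynomial-time verifier for compact, connected, orientable 3-manifolds $X$ with these two properties.
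It never accepts $\TxI$.
If $X$ is irreducible, $\partial$-irreducible and not $\TxI$, then it accepts $X$ with some certificate of polynomial size.
\end{proposition}

For the next two lemmas, let $\partial X$ consist of two tori $T$ and $T'$.
A \emph{spanning annulus} is a properly embedded annulus bounded by an essential curve in $T$ and an essential curve in $T'$.
Its \emph{slope} is the isotopy class of the latter curve.

Let $\alpha\subset T'$ be a simple closed curve, and let $\phi\in H^1(X;\Z/2)$ satisfy $\phi(\alpha)=1$.
In the double cover of $X$ given by $\phi$, the preimage of $\alpha$ is a single essential curve.
Let $Y(\alpha,\phi)$ be the Dehn filling of the cover along that curve.
Equivalently, let $X(\alpha)$ be the Dehn filling of $X$ along $\alpha$, and let $K$ be the core of the filling solid torus.
Then $Y(\alpha,\phi)$ is a double cover of $X(\alpha)$ branched along $K$.

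\begin{lemma}\label{lem:cover}
If $X\cong\TxI$, then $Y(\alpha,\phi)$ is a solid torus.
If $T$ is incompressible in $X$ and $Y(\alpha,\phi)$ has compressible boundary, then $X$ contains a spanning annulus of slope $\alpha$.
\end{lemma}

\begin{proof}
The first claim holds because a connected double cover of $\TxI$ is again $\TxI$.

For the second, apply Theorem \ref{thm:loop} to the covering involution $\iota$, whose fixed set is the preimage of $K$, to get a disk $E$.
The image of $\partial E$ is essential in $T$.
If $\iota(E)\cap E=\emptyset$, then $E$ projects to an embedded disk in $X(\alpha)- K$, and so $T$ is compressible in $X$.
Hence $\iota(E)=E$.
Since $\iota$ fixes no point of $\partial E$, it acts on $E$ as a half-turn.
So $E/\iota$ is a disk in $X(\alpha)$ that crosses $K$ exactly once.
Removing a small neighborhood of $K$ leaves the required annulus.
\end{proof}

\begin{lemma}\label{lem:two}
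If $X$ is irreducible and contains spanning annuli $A$ and $B$ of different slopes, then $X\cong\TxI$.
\end{lemma}

\begin{proof}
Make $A$ and $B$ transverse, with their boundaries in minimal position.
On each torus, all points of $\partial A\cap\partial B$ then have the same sign.
The two ends of an arc of $A\cap B$ have opposite signs, so every such arc runs from $T$ to $T'$.
There is at least one arc, since the slopes differ.
Thus $\partial A\cup\partial B$ cuts both tori into disks.

Any circle of $A\cap B$ misses the arcs, so it bounds a disk in each annulus.
Remove all circles by surgering $A$ along innermost disks in $B$.
A regular neighborhood of $A\cup B$ is now a product $P\times I$, with $P\times\{0\}\subset T$ and $P\times\{1\}\subset T'$.
The rest of $X$ is bounded by spheres, each made of an annulus of $\partial P\times I$, a disk in $T$ and a disk in $T'$.
By irreducibility these spheres bound balls, necessarily on the side away from $P\times I$.
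The product structure extends over the balls.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:product}]
The verifier accepts outright unless $\partial X$ consists of two tori $T,T'$ and $H_1(T';\Z/2)\to H_1(X;\Z/2)$ is injective.
In the remaining case the certificate consists of a simple cycle $\alpha$ in the 1-skeleton of $T'$, a mod 2 cocycle $\phi$ with $\phi(\alpha)=1$, and a certificate from Theorem \ref{thm:lac} that $Y(\alpha,\phi)$ has incompressible boundary.

The verifier triangulates $Y(\alpha,\phi)$ in polynomial time as follows.
It forms the double cover and subdivides twice, so that the preimage of $\alpha$ has a simplicial annular neighborhood in the boundary.
Adding cones on the two boundary circles of this annulus gives a sphere, and the cone on that sphere is a 2-handle.
After attaching the handle, it cones off the new boundary sphere.
By the first part of Lemma \ref{lem:cover}, $\TxI$ is never accepted.

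Now let $X$ be irreducible, $\partial$-irreducible and not $\TxI$, and suppose it is not accepted outright.
The simple cycles in the 1-skeleton of $T'$ span $H_1(T';\Z/2)$, so two of them form a basis.
They have different slopes, and by Lemma \ref{lem:two} one of them, say $\alpha$, is not the slope of a spanning annulus.
Since $\alpha\neq0$ in $H_1(X;\Z/2)$, there is a cocycle $\phi$ with $\phi(\alpha)=1$.
By Lemma \ref{lem:cover}, $Y(\alpha,\phi)$ has incompressible boundary, so the certificate exists.
\end{proof}

\subsection{Non-hyperbolicity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A certificate for $M$ is any one of the following.
\begin{enumerate}
\item A certificate from Proposition \ref{prp:sphere} that $DM$ is reducible.
\item A normal annulus $A\subset M$, with a certificate from Theorem \ref{thm:lac} that $DM\cut DA$ has incompressible boundary.
\item A normal torus $T\subset M$, with certificates from Theorem \ref{thm:lac} and Proposition \ref{prp:product} that each component of $M\cut T$ has incompressible boundary and is not $\TxI$.
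\end{enumerate}
In (2) and (3), the verifier identifies the surface by Theorem \ref{thm:aht}(b), cuts by Proposition \ref{prp:cut}, and checks the accompanying certificates.
This takes polynomial time.

Suppose $M$ is hyperbolic, and apply Theorem \ref{thm:thurston}.
Lemma \ref{lem:double} rules out (1), and Lemma \ref{lem:annulus} rules out (2).
Every torus in $M$ is compressible or cuts off $\TxI$, which rules out (3).

Suppose $M$ is not hyperbolic.
If $DM$ is reducible, we have (1).
Otherwise $M$ is irreducible and $\partial$-irreducible, by Lemma \ref{lem:double}.
By Theorems \ref{thm:thurston} and \ref{thm:small}(b), it contains an essential normal annulus or torus whose coordinates have polynomially many digits.
An annulus gives (2), by Lemma \ref{lem:annulus}.
For a torus $T$, the components of $M\cut T$ are irreducible and $\partial$-irreducible, because $T$ is incompressible.
None of them is $\TxI$: if $T$ separates, this is because $T$ is not boundary parallel, and otherwise $M\cut T$ is connected with at least three boundary components.
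So $T$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Use the same verifier, but allow only nonseparating spheres in (1), so that the hypothesis is never invoked.
If $M$ is irreducible and $DM$ is not, then $M$ is a solid torus by Lemma \ref{lem:double}.
In that case $DM\cong S^1\times S^2$, where every essential sphere is nonseparating.
\end{proof}

\section{Discussion}

The hypothesis of Theorem \ref{thm:main} is necessary.
The connected sum of a closed orientable 3-manifold $N$ with the figure-eight knot exterior is hyperbolic exactly when $N\cong S^3$.
Zentner \cite{Zentner} derived the hypothesis from GRH.
Baldwin and Sivek \cite{BS26} have since derived it from the quasi-Riemann hypothesis for Dedekind zeta functions, and they report that a formalized proof of the latter has been announced.
Nothing above depends on these results.

The proof of Theorem \ref{thm:lac} in \cite{Lac21} rests on the sutured manifold machinery developed there for the Thurston norm.
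Lackenby has recently given a second proof, using hierarchies with boundary patterns \cite{Lac26}.
Since we import no other certificate from \cite{Lac21}, the second proof can replace it here entirely.
This substitution alone would not suffice in \cite{HH}, which also calls on the Thurston norm certificate.

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prp:cut}]
The surface $S$ divides the tetrahedra into cells, and $W\cut S$ is obtained by gluing these cells in pairs along faces.
The normal disks of one type in one tetrahedron form a \emph{stack}, which we number in order.
Call a cell a \emph{slab} if it lies between disks $i$ and $i+1$ of a stack for some $i\geq2$, and call it \emph{special} otherwise.
There are $O(t)$ special cells, each with a bounded number of faces.
Both cells adjacent to the first disk of a stack are special.
Every component of $W\cut S$ has a whole copy of $S$ in its boundary, so it contains a special cell.

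Each slab is the product of a triangle or quadrilateral with $I$.
Gluing the slabs only to one another gives an $I$-bundle $B$ over a compact surface $F$, which is tiled by these polygons.
As $S$ is closed, the edges of $\partial F$ correspond to the faces shared by a slab and a special cell.
So $\partial F$ has $O(t)$ edges.
Every component of $F$ has boundary, since otherwise it would give a component of $W\cut S$ with no special cell.
Attaching the special cells to $B$ changes the Euler characteristic by $O(t)$, and $\chi(W\cut S)=\chi(W)+\chi(S)$, so $|\chi(F)|=O(t)$.
Thus $F$ has $O(t)$ components, each with $|\chi|=O(t)$.

The orientation of $W$ converts a local orientation of $F$ into a direction along the fiber.
This identifies $B$ with the orientation $I$-bundle of $F$.
It therefore suffices to construct a small triangulated surface $F'$ homeomorphic to $F$ relative to its boundary.
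We then replace $B$ by the orientation $I$-bundle of $F'$, attach the special cells as before, and subdivide barycentrically.
By the classification of surfaces, we can construct $F'$ once we know the following for each component of $F$:
\begin{enumerate}
\item[(i)] its boundary circles;
\item[(ii)] whether it is orientable, and if so, a coherent orientation of those circles;
\item[(iii)] its Euler characteristic.
\end{enumerate}

Each corner of a polygon lies on an edge $e$ of $W$. Let $d(e)$ be the degree of that edge.
We can pass from one edge of $\partial F$ to the next by walking around some $e$ for at most $d(e)$ steps.
So we can list the circles of $\partial F$, and the corners at their vertices, in polynomial time.

Next number the polygons of $F$, each taken with both orientations, from $1$ to $N=O(tw)$, so that the polygons from one stack with one orientation form an interval.
Crossing an edge while keeping the orientation is described by $O(t)$ pairings.
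Their orbits are the components of the orientation cover of $F$, of which there are $O(t)$.
Refine the intervals so that each oriented polygon containing an edge of $\partial F$ is an interval by itself, and apply Theorem \ref{thm:aht}(a).
We learn which of these polygons share an orbit, and this gives (i) and (ii).

We also learn how many polygons from each stack lie in each component of $F$.
This determines the component's numbers of faces and edges, and its number of corners on each edge $e$ of $W$.
The corners at boundary vertices are already known, and each interior vertex on $e$ uses exactly $d(e)$ corners.
So the number of vertices is determined too, which gives (iii).
\end{proof}

\end{document}
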